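# Fisher metric of the full stationary state and synchronization transition in Kuramoto model with non-identical oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Fisher metric, with respect to the coupling, of the joint stationary law of $N$ noisy Kuramoto oscillators with symmetric unimodal frequencies. This law is out of equilibrium and has no known explicit form. We prove that below the threshold the metric converges to a trace formula which diverges as $(\lambda_c-\lambda)^{-2}$, with amplitude one for every such frequency distribution. In the critical window it is proportional to $N$, and we find the exact scaling function.

## I. Introduction

The Kuramoto model with noise [1,2] is the standard example of a transition to synchrony. For identical oscillators its stationary state is the Gibbs measure of the mean-field XY model. With distributed frequencies detailed balance fails, and no formula for the stationary density of $N$ oscillators is known.

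Singularities of the Fisher metric are widely used to locate phase transitions [3,4]. Alexandrov and Gorsky [5] applied this idea to identical oscillators, using the one-oscillator wrapped Cauchy and von Mises families. They left non-identical frequencies to numerical evaluation. Their wrapped Cauchy metric blows up only at complete synchronization, and their von Mises components have finite limits, $1/2$ and $0$, at the threshold. Below the threshold the one-oscillator law is uniform and carries no information about the coupling.

For non-identical oscillators a peak of the Fisher information was observed numerically in [6]; see also [7]. Finite-size scaling of the metric and of the specific heat is understood for Gibbs measures [8,9,10]. For flocking models, the authors of [10] found no clean scaling out of equilibrium and suggested that the cause is the use of marginals instead of the full configuration law. Metrics of Gaussian steady states are expressed through a Lyapunov equation in [11]. Amplitude equations for the Kuramoto order parameter are derived in [12,13,14]. These results do not determine the metric of the full state, which depends on the derivative of the density in all $N$ variables.

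In this study we determine that metric, as $N\to\infty$, throughout the incoherent phase and in the critical window. To our knowledge this has not been done before for non-identical oscillators. The main step is to identify the score, the logarithmic derivative of the unknown density. Below the threshold it is asymptotically a quadratic form. At the threshold it is asymptotically a function of one collective variable.

Several tools are borrowed. The comparison with a trial density follows the relative entropy method [15]. The Lyapunov function is Dietert's energy [16], with weights given by spectral factorization as in the Kalman–Yakubovich lemma. Coupling the order parameter first and the individual phases afterwards is the strategy of [17]. The estimates on the order parameter are auxiliary, and no novelty is claimed for them.

Section II recalls the model. Section III states the theorem and the dynamical estimates it rests on. Section IV proves the theorem, and Section V lists open questions. The dynamical estimates are proved in the Appendices.

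## II. Brief review of noisy Kuramoto model

We measure the coupling and the frequencies in units of the noise strength. The equations of motion are

$$d\theta_j=b_j\,dt+\sqrt2\,dW_j,\qquad b_j=\omega_j+\lambda\,\mathrm{Im}(r\bar z_j),\qquad z_j=e^{i\theta_j},\qquad r=\langle z\rangle. \tag{1}$$

Here $\langle f\rangle=N^{-1}\sum_jf_j$, and products of vectors are componentwise. The process is denoted $X_t$, its generator $L=\Delta+b\cdot\nabla$, and its semigroup $P_t$. Expectations are written $\mathbb E$, and $\|\cdot\|_p$ is the corresponding $L^p$ norm. Constants $c,C>0$ do not depend on $N$, which is taken large.

Let $g$ be a symmetric unimodal law, that is, a mixture of uniform laws on intervals $[-\nu,\nu]$ with $\nu\ge0$. The frequencies are deterministic. For some $\vartheta\in(0,1]$ we assume

$$\sup_\Omega\big|\langle 1_{\omega\le\Omega}\rangle-g((-\infty,\Omega])\big|\le CN^{-1/2},\qquad \langle|\omega|^\vartheta\rangle\le C. \tag{2}$$

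Averages of functions of bounded variation therefore differ from their $g$-integrals by $O(N^{-1/2})$. Independent samples from a law with a finite $\vartheta$-moment satisfy (2) with probability as close to one as desired. For them our results hold in probability. The Gaussian, Lorentzian and uniform laws are all covered.

Put $\ell=(1-i\omega)^{-1}$ and

$$m_1=\int\ell\,dg,\qquad m_2=\int\ell^2dg,\qquad m_3=\int\frac{\ell^2\,dg}{2-i\omega}.$$

For the uniform law on $[-\nu,\nu]$ one finds $m_2=(1+\nu^2)^{-1}$ and $m_3=m_2-\nu^{-1}\arctan\frac{\nu}{2+\nu^2}>0$. By mixing, all three numbers are positive for every $g$. We define

$$\lambda_c=\frac2{m_1},\qquad \lambda_c^N=\frac{2}{\mathrm{Re}\langle\ell\rangle},\qquad \kappa=\frac{m_1}{m_2},\qquad \mu=\kappa m_1,\qquad \gamma=\frac{\lambda_c^3m_3}{2m_2}.$$

The first of these is Sakaguchi's threshold [1], and $\lambda_c^N=\lambda_c+O(N^{-1/2})$.

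The harmonics obey

$$Lz^n=(in\omega-n^2)z^n+\tfrac{n\lambda}2\,(rz^{n-1}-\bar rz^{n+1}). \tag{3}$$

Below, $f$ denotes any deterministic vector with $\max_j|f_j|\le1$. With $f_t=e^{(in\omega-n^2)t}f$, Duhamel's formula gives

$$\langle fz^n(t)\rangle=\langle f_tz^n(0)\rangle+\frac{n\lambda}2\int_0^t\big\langle f_{t-t'}\,(rz^{n-1}-\bar rz^{n+1})(t')\big\rangle\,dt'+\xi. \tag{4}$$

The symbol $\xi$ stands for a stochastic integral with $\|\xi\|_p\le C_pN^{-1/2}$, by the Burkholder inequality.

For $n=1$ we can write

$$Lz=Mz-\tfrac\lambda2\bar rz^2,\qquad M=i\omega-1+\tfrac\lambda2\Pi,\qquad \Pi u=\langle u\rangle\mathbf 1 .$$

We also need the operator $M'u=(i\omega-1)u+\frac{\lambda_c}2\langle(1-\ell)u\rangle\mathbf 1$.

**Lemma 1.** The semigroups generated by $M'$, by $M$ at fixed $\lambda<\lambda_c$, and by their transposes are bounded by $Ce^{-ct}$ in the maximum norm.

*Proof.* Let $\chi(\zeta)=\frac12\int(\zeta+1-i\omega)^{-1}dg$. For a uniform law, $\mathrm{Re}\,\chi(i\Omega)$ strictly decreases in $|\Omega|$, so the same holds for $g$. By the maximum principle,

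$$\mathrm{Re}\,\chi(\zeta)<\chi(0)=1/\lambda_c\qquad(\mathrm{Re}\,\zeta\ge0,\ \zeta\ne0).$$

Also $\chi'(0)=-m_2/2\neq0$.

Each operator is a rank-one perturbation of $i\omega-1$, so its evolution reduces to a scalar Volterra equation. The kernel converges in $L^1(e^{t/2}dt)$ as $N\to\infty$. The limiting characteristic functions are $1-\lambda\chi(\zeta)$ for $M$ and $(1-\lambda_c\chi(\zeta))(\zeta+1)/\zeta$ for $M'$. They tend to one at infinity and have no zeros in $\mathrm{Re}\,\zeta\ge0$, hence none in some half-plane $\mathrm{Re}\,\zeta\ge-c$. By the Paley–Wiener theorem [18], this is equivalent to the resolvent kernel lying in $L^1(e^{ct}dt)$. Invertibility in that convolution algebra is an open condition, so the bound is uniform in large $N$. ∎

## III. Information geometry of the stationary state

### A. Fisher metric and the main result

The process has a unique stationary density $\rho$ on the $N$-torus. It is positive, smooth in $(\theta,\lambda)$, and invariant under a common rotation of all phases. A dot denotes $\partial_\lambda$. The score and the Fisher metric are

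$$s=\dot\rho/\rho,\qquad G_N(\lambda)=\mathbb E\,s^2 .$$

**Theorem.** Assume (2).

(i) Fix $0<\lambda<\lambda_c$. On $L^2(g)$, with $\langle\cdot\rangle$ replaced by the $g$-integral, let

$$\Sigma=1+\lambda\int_0^\infty e^{Mt}\,\Pi\,e^{M^*t}dt. \tag{5}$$

Then

$$\lim_{N\to\infty}G_N(\lambda)=G(\lambda):=\mathrm{Tr}\,\big(\Sigma^{-1}\dot\Sigma\big)^2<\infty,$$

and as $\lambda\uparrow\lambda_c$,

$$G(\lambda)=\frac{1+O(\sqrt{\lambda_c-\lambda})}{(\lambda_c-\lambda)^2}. \tag{6}$$

(ii) If $\lambda=\lambda_N$ and $\sqrt N(\lambda_N-\lambda_c^N)\to a\in\mathbb R$, then

$$\lim_{N\to\infty}\frac{G_N(\lambda_N)}N=\frac{\partial^2}{\partial a^2}\ln\int_0^\infty e^{ay-\gamma y^2/2}\,dy. \tag{7}$$

In particular, $G_N(\lambda_c^N)\sim(1-2/\pi)N/\gamma$.

We call the two cases regimes (i) and (ii). The time scale is $T_N=2N^{1/20}$ in regime (i) and $T_N=\sqrt N$ in regime (ii).

### B. Collective variables and loss of memory

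Write $A\prec\alpha$, or $A=O_\prec(\alpha)$, if $\|A\|_p\le C_{p,\epsilon}N^\epsilon\alpha$ for all $p<\infty$ and $\epsilon>0$. The constants must be uniform in the initial point, in the stated range of times, and in $f$. By Hölder's inequality such bounds can be multiplied.

**Proposition 2** (Appendices A and B). The following hold for $t\ge T_N$, and therefore also under $\rho$.

In regime (i), $\langle fz^n\rangle\prec N^{-1/2}$ for $n=1,2,3$, and $\|\langle fz\rangle\|_2\le CN^{-1/2}$.

In regime (ii), $\langle fz\rangle\prec N^{-1/4}$, $\langle fz^n\rangle\prec N^{-1/2}$ for $n=2,3$, and $\|r\|_4\le CN^{-1/4}$. Moreover, there is a smooth rotation-invariant function $y$ with $\|y\|_p\le C_p$ such that

$$y=\frac{\sqrt N|r|^2}{2\kappa},\qquad \sqrt N\,Ly=\mu(1+ay-\gamma y^2),\qquad \sqrt N\,|\nabla y|^2=\mu y,\qquad \dot Ly=\mu y, \tag{8}$$

each up to an error tending to zero in every $L^p$.

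Now identify configurations that differ by a common rotation. On this quotient define the overlap

$$\mathcal O_t(\theta,\theta')=1-\|P_t(\theta,\cdot)-P_t(\theta',\cdot)\|_{\rm TV}.$$

**Proposition 3** (Appendix C).

(a) In both regimes, $\mathcal O_{3T_N}(\theta,\theta')\ge c$ for all $\theta,\theta'$.

(b) In regime (ii) there is $c_0>0$ with the following property. For any $t,K>0$ one can choose $\delta_0>0$ such that

$$\liminf_N\mathbb E\,\mathcal O_{t\sqrt N}(X_0,X_0')\ge c_0$$

for every sequence of random pairs satisfying $y(X_0)\le K$ and $|y(X_0)-y(X_0')|\le\delta_0$, whose marginals are bounded by a constant times $\rho$.

### C. Bounds on the score

Differentiating $\mathbb E\,Lu=0$ gives

$$\mathbb E[s\,Lu]=-\mathbb E[\dot Lu]. \tag{9}$$

Differentiating $\mathbb Eu=\mathbb Eu(X_T)$ for the stationary process, with Girsanov's formula, gives

$$\mathbb E[su]=\mathbb E\big[(s(X_0)+\mathcal M_T)\,u(X_T)\big],\qquad \mathcal M_T=\frac1{\sqrt2}\int_0^T\dot b\cdot dW. \tag{10}$$

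Since $|\dot b|^2\le N|r|^2$, we have $\|\mathcal M_T\|_4\le C\sqrt{NT}\,\|r\|_4$.

Let $\dagger$ denote the adjoint in $L^2(\rho)$, and consider only rotation-invariant functions. By Proposition 3(a), $P_{3kT_N}-\mathbb E$ has norm at most $2(1-c)^k$ on $L^\infty$. Its norm on $L^1$ is at most $2$. Interpolation and duality show that, for each $1<p<\infty$, there is $T=C_pT_N$ for which $P_T^\dagger$ halves the $L^p$ norm of centered functions.

Equation (10) says that $s-P_T^\dagger s=\mathbb E[\mathcal M_T|X_T]$. Also $u-P_T^\dagger u=-\int_0^TP_t^\dagger L^\dagger u\,dt$. Hence

$$\|s\|_4\le C\sqrt{NT_N}\,\|r\|_4,\qquad \|u-\mathbb Eu\|_p\le C_pT_N\|L^\dagger u\|_p. \tag{11}$$

Thus $\|s\|_4\le CN^{1/40+\epsilon}$ in regime (i), and $\|s\|_4\le C\sqrt N$ in regime (ii).

## IV. Fisher metric and the synchronization transition

### A. Fisher metric in the incoherent phase

Define the $N\times N$ matrix $\Sigma\ge1$ by (5). It solves

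$$M\Sigma+\Sigma M^*+2=0. \tag{12}$$

Put $Q=1-\Sigma^{-1}$ and $U=z^*Qz$. We show that the score is close to $\dot U-\mathbb E\dot U$.

*A class of matrices.* Call a matrix *regular* if it is an integral of rank-one matrices $N^{-1}f_1f_2^*$, with $f_1,f_2$ bounded by one, against a measure of total variation at most $C$. By Lemma 1, $K=\Sigma-1$ and $\dot K$ are regular. A product of two regular matrices, with any bounded operator between them, is regular. Therefore

$$Q=K-K\Sigma^{-1}K,\qquad \dot Q=(1-Q)\dot K(1-Q)$$

are regular. For regular $A,A'$, Proposition 2 gives

$$|Az|\prec1,\qquad \sum_j\bar z_j^2(Az)_j(A'z)_j\prec N^{-1/2}. \tag{13}$$

Indeed, the sum is an integral of $N$ times a product of three averages, each $\prec N^{-1/2}$.

*The residual.* Substituting $e^U$ into the stationary Fokker–Planck equation leaves the residual

$$\mathcal E=\Delta U+|\nabla U|^2-\mathrm{div}\,b-b\cdot\nabla U .$$

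We use

$$\partial_jU=2\,\mathrm{Im}(\bar z_j(Qz)_j),\qquad \Delta U=2\,\mathrm{Tr}\,Q-2U,\qquad \mathrm{div}\,b=\lambda-\lambda z^*\Pi z,$$

together with $2\,\mathrm{Im}(\bar z_jh)\,\mathrm{Im}(\bar z_jk)=\mathrm{Re}(\bar hk-\bar z_j^2hk)$.

The quadratic terms add up to $z^*\Sigma^{-1}(M\Sigma+\Sigma M^*+2)\Sigma^{-1}z=0$. The constant term is $2\,\mathrm{Tr}\,Q-\lambda$. It also vanishes, as one sees by multiplying (12) by $\Sigma^{-1}$ and taking the trace. What remains is the exact formula

$$\mathcal E=\mathrm{Re}\sum_j\bar z_j^2\,(Qz)_j\,\big(\lambda r-2(Qz)_j\big).$$

By (13), $\mathcal E\prec N^{-1/2}$ and $\dot{\mathcal E}\prec N^{-1/2}$.

*The score.* Let $\eta=\nabla\ln\rho-\nabla U$. The identity $\mathbb E\,L\ln\rho=0$ gives $\mathbb E|\nabla\ln\rho|^2=-\mathbb E\,\mathrm{div}\,b$. Integrating by parts and using $\mathbb E\,LU=0$, we obtain

$$\mathbb E|\eta|^2=\mathbb E\,\mathcal E\le CN^{-1/2+\epsilon}.$$

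Next, $L^\dagger=\Delta+(2\nabla\ln\rho-b)\cdot\nabla$, and (9) reads $L^\dagger s=\mathrm{div}\,\dot b+\dot b\cdot\nabla\ln\rho$. Consequently

$$L^\dagger(s-\dot U)=-\dot{\mathcal E}+\eta\cdot(\dot b-2\nabla\dot U).$$

Both $|\dot b|$ and $|\nabla\dot U|$ are $\prec1$. The right side therefore has $L^{4/3}$ norm at most $CN^{-1/4+\epsilon}$. By (11),

$$\|s-\dot U+\mathbb E\dot U\|_{4/3}\le CN^{-1/5+\epsilon}.$$

Pairing with the $L^4$ bound on $s$ yields $G_N=\mathbb E[s\dot U]+o(1)$.

*Evaluation.* For a regular Hermitian $A$, the matrix $B=\int_0^\infty e^{M^*t}Ae^{Mt}dt$ is regular and solves $BM+M^*B=-A$. By (12), $2\,\mathrm{Tr}\,B=\mathrm{Tr}(A\Sigma)$. For $u=z^*Bz$, equations (3) and (13) give

$$Lu=-z^*Az+\mathrm{Tr}(A\Sigma)+O_\prec(N^{-1/2}),\qquad \dot Lu=z^*(B\dot M+\dot M^*B)z+O_\prec(N^{-1/2}).$$

The first relation shows that $\mathbb E\,z^*Az=\mathrm{Tr}(A\Sigma)+o(1)$ for every such $A$. Using (9), and then the derivative of (12), we find

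$$\mathbb E[s\,z^*Az]=\mathrm{Tr}\big[B(\dot M\Sigma+\Sigma\dot M^*)\big]+o(1)=\mathrm{Tr}(A\dot\Sigma)+o(1).$$

The choice $A=\dot Q=\Sigma^{-1}\dot\Sigma\Sigma^{-1}$ gives $G_N=\mathrm{Tr}(\Sigma^{-1}\dot\Sigma)^2+o(1)$.

Finally, order the frequencies and identify vectors with step functions on $(0,1)$. Then $\omega$ converges almost everywhere to the quantile function of $g$. For each $t$, the vector $e^{Mt}\mathbf 1$ and its $\lambda$-derivative converge in $L^2$, and Lemma 1 bounds them uniformly. Hence $K$ and $\dot K$ converge in trace norm to their counterparts on $L^2(g)$. This proves $G_N\to G$.

### B. Divergence at the threshold

We now work in $L^2(g)$ and put $\delta=\lambda_c-\lambda$. The Laplace transform of $e^{Mt}\mathbf 1$ is

$$\frac{1}{(\zeta+1-i\omega)(1-\lambda\chi(\zeta))}.$$

By the proof of Lemma 1, for small $\delta$ it has exactly one pole in a fixed half-plane $\mathrm{Re}\,\zeta\ge-c$. The pole is simple and real. It equals $-\delta$ times a positive analytic function of $\lambda$. The remaining part of $e^{Mt}\mathbf 1$ and its $\lambda$-derivative decay exponentially, uniformly in $\lambda$. Therefore

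$$\Sigma=\Sigma_1+\delta^{-1}\varphi\varphi^*,$$

where the vector $\varphi\ne0$ and the trace-class operator $\Sigma_1-1$ are $C^1$ up to $\lambda_c$.

Let $m=\varphi^*\Sigma^{-1}\varphi$. Since $\Sigma\ge1$, we have $\|\Sigma^{-1}\varphi\|\le\sqrt m$. The identity $\varphi=\Sigma_1\Sigma^{-1}\varphi+\delta^{-1}m\varphi$ gives $|m/\delta-1|\le C\sqrt m$. Thus $m=\delta(1+O(\sqrt\delta))$.

Now write

$$\dot\Sigma=\delta^{-2}\varphi\varphi^*+\delta^{-1}(\dot\varphi\varphi^*+\varphi\dot\varphi^*)+\dot\Sigma_1$$

and multiply on both sides by $\Sigma^{-1/2}$. The three terms have Hilbert–Schmidt norms $m/\delta^2$, $O(\sqrt m/\delta)$ and $O(1)$. Hence $\sqrt G=\delta^{-1}+O(\delta^{-1/2})$, which is (6).

### C. Fisher metric in the critical window

Put $\sigma=s/\sqrt N$, so that $\|\sigma\|_4\le C$ and $\mathbb E\sigma=0$. Define, on $y\ge0$,

$$\mathcal L\phi=\mu\big[y\phi''+(1+ay-\gamma y^2)\phi'\big]=\mu\,\pi_a^{-1}(y\pi_a\phi')',\qquad \pi_a(y)\propto e^{ay-\gamma y^2/2}.$$

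*Conditional mean of the score.* Take a subsequence along which $(y,\sigma)$ converges in law. Let $\phi$ be smooth with compactly supported derivative. By (8), $\sqrt NL\phi(y)=\mathcal L\phi(y)+o(1)$ in $L^2$.

Stationarity gives $\mathbb E\,\mathcal L\phi=0$ in the limit, so the limit law of $y$ is $\pi_a$. Let $\bar\sigma(y)$ be the conditional mean of $\sigma$ in the limit. Equations (8) and (9) give

$$\int\bar\sigma\,(y\pi_a\phi')'\,dy=-\int y\pi_a\phi'\,dy .$$

Hence $\bar\sigma'=1$, that is,

$$\bar\sigma(y)=y-\mathbb E_{\pi_a}y. \tag{14}$$

It remains to show that the other $N-1$ variables carry a negligible part of the information.

*The score changes slowly.* Taking $u=s$ in (10) gives

$$\mathbb E|s(X_T)-s(X_0)|^2=2\,\mathbb E[\mathcal M_Ts(X_T)].$$

For $T=t\sqrt N$ this implies

$$\mathbb E|\sigma(X_T)-\sigma(X_0)|^2\le C\sqrt t. \tag{15}$$

*The score depends only on $y$.* Partition the $y$-axis into cells of length $\delta$. Let $X_0,X_0'$ have law $\rho$, lie in the same cell, and be conditionally independent given that cell. For $\epsilon,K>0$ consider the event

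$$\mathcal B=\{|\sigma(X_0)-\sigma(X_0')|>\epsilon,\ y(X_0)\le K\}.$$

We claim that $\limsup_N\mathbb P(\mathcal B)\to0$ as $\delta\to0$.

Otherwise there is $\epsilon'>0$ such that, for arbitrarily small $\delta$, $\mathbb P(\mathcal B)\ge\epsilon'$ along a subsequence. Conditioned on $\mathcal B$, both marginals are at most $\rho/\epsilon'$. Choose $t$ with $8C\sqrt t/(\epsilon^2\epsilon')<c_0$, where $C$ is the constant in (15). Then take $\delta\le\delta_0(t,K)$.

By Proposition 3(b), the two processes can be coupled to agree up to rotation at time $t\sqrt N$, with conditional probability at least $c_0-o(1)$. When they agree, $\sigma$ has changed by more than $\epsilon/2$ along one of them. By (15) and Chebyshev's inequality, this has conditional probability at most $8C\sqrt t/(\epsilon^2\epsilon')$. The contradiction proves the claim.

The claim, the $L^4$ bound and the tightness of $y$ give

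$$\lim_{\delta\to0}\limsup_N\ \mathbb E\big|\sigma-\mathbb E[\sigma\,|\,\text{cell}]\big|^2=0 .$$

For fixed $\delta$, the second moment of $\mathbb E[\sigma\,|\,\text{cell}]$ converges to that of the cell average of (14), because $\pi_a$ has no atoms. Letting $\delta\to0$, we obtain $\mathbb E\sigma^2\to\mathrm{Var}_{\pi_a}y$. This is (7), and the theorem is proved. ∎

### D. Examples

For identical oscillators $Q=\lambda\Pi/2$ and $\mathcal E=0$, so $e^U$ is exactly the Gibbs weight. The theorem gives $G=(2-\lambda)^{-2}$ and $\gamma=2$, the classical mean-field values.

For a Lorentzian of half-width $\Gamma$, one has $\lambda_c=2(1+\Gamma)$ and $\gamma=4(1+\Gamma)^3/(2+\Gamma)$. Hence

$$G_N(\lambda_c^N)\sim\Big(1-\frac2\pi\Big)\frac{2+\Gamma}{4(1+\Gamma)^3}\,N .$$

For general $g$, the right side of (7) behaves as $a^{-2}$ when $a\to-\infty$, in agreement with (6). It tends to $1/\gamma$ when $a\to+\infty$.

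## V. Conclusion

The Fisher metric of the full stationary state detects the synchronization transition without detailed balance. It is finite in the incoherent phase and diverges with an exponent and an amplitude that do not depend on $g$. The threshold thus lies at infinite Fisher distance: the length of an interval ending at $\lambda$ grows as $\ln[1/(\lambda_c-\lambda)]$. In the critical window the frequency law enters only through $\lambda_c^N$ and $\gamma$.

By the Cramér–Rao inequality, an unbiased estimate of the coupling from one snapshot of all phases has variance bounded away from zero at any fixed $\lambda<\lambda_c$. At the threshold the bound becomes $\gamma/[(1-2/\pi)N]$ to leading order.

We have treated the coupling direction, on the complete graph and with positive noise. Fixed $\lambda>\lambda_c$ is not covered, although (7) suggests that $G_N/N$ jumps from $0$ to $1/\gamma$ at the threshold. Other components of the metric, phase lags and general networks also remain open.

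## Appendix A. On the approach to incoherence

We prove that in both regimes there is $u>0$ such that

$$r(t)\prec N^{-u}\qquad\text{for } t\ge T:=N^{1/20}. \tag{A1}$$

By the Markov property it suffices to take $t=T$.

*Weights.* Let $\chi_N$ be the empirical version of $\chi$, and put $\psi(\Omega)=1-\lambda_c\mathrm{Re}\,\chi(i\Omega)\ge0$. By (2), $\lambda_c|\mathrm{Re}(\chi_N-\chi)(i\Omega)|\le\epsilon_N:=CN^{-1/2}$ for all real $\Omega$. With $\beta=\lambda_c(1-\epsilon_N)$ we obtain

$$\psi/2<\psi_N:=1-\beta\,\mathrm{Re}\,\chi_N(i\Omega)\le1 .$$

Factor the positive rational function $\psi_N$ as $|F|^2$ on the real line, where

$$F(\Omega)=1+\sum_\omega\frac{a_\omega}{\Omega-\omega+i}$$

has no zeros in the upper half-plane. The sum runs over distinct frequencies. Put $w_j=\beta/(2F(\omega_j+i))$.

In the upper half-plane, $\ln|F|$ is the Poisson integral of $\frac12\ln\psi_N$. The function $\psi$ is real-analytic and tends to one at infinity. It follows that $|w_j|\le C$.

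Comparing residues at $\Omega=\omega+i$ gives $\bar a_\omega=\frac i2g_\omega w$, where $g_\omega$ is the fraction of oscillators with frequency $\omega$. Evaluating $F$ at $\omega_k+i$ then yields

$$w_k\Big(2-\Big\langle\frac{\bar w}{2+i\omega-i\omega_k}\Big\rangle\Big)=\beta. \tag{A2}$$

For $\tau\ge0$ define

$$p_n(\tau)=\langle z^ne^{(i\omega-1)\tau}\rangle,\qquad v_n(\tau)=\langle wz^ne^{(i\omega-1)\tau}\rangle .$$

Norms and scalar products of these functions are taken in $L^2(0,\infty)$. Equation (A2) implies

$$\beta p_n(\tau)=2v_n(\tau)-\int_0^\infty\bar v_0(\tau')\,v_n(\tau+\tau')\,d\tau'. \tag{A3}$$

Hence $\|p_n\|\le C\|v_n\|$. By (2), $p_n$ is uniformly $\vartheta$-Hölder. With $\alpha_0=\vartheta/(2\vartheta+1)$, it follows that

$$\sup_\tau|p_n(\tau)|\le C\|v_n\|^{2\alpha_0}. \tag{A4}$$

*Lyapunov function.* Put $I_n=\lambda\,\mathrm{Re}[\bar r\,(v_{n-1},v_n)]$. From (3),

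$$\frac1nL\|v_n\|^2=-|v_n(0)|^2-2(n-1)\|v_n\|^2+I_n-I_{n+1}+O(n/N).$$

By (A3), $(v_0,v_1)=2v_1(0)-\beta r$. Therefore

$$I_1-|v_1(0)|^2=-|v_1(0)-\lambda r|^2+\lambda(\lambda-\beta)|r|^2\le CN^{-1/2}.$$

Fix $q\in[\frac12,1)$ with $(1-q)\lambda\le\frac12$. Put $c_1=1$ and $c_n=q^{n-2}$ for $n\ge2$, and define

$$\Phi=\sum_{n\ge1}\frac{c_n}n\|v_n\|^2,\qquad \mathcal D=\sum_{n\ge2}c_n\|v_n\|^2 .$$

The terms $I_n$ telescope to $I_1$, with a remainder

$$(1-q)\sum_{n\ge2}c_n|I_{n+1}|\le\tfrac34\mathcal D .$$

Thus

$$L\Phi\le-\mathcal D+CN^{-1/2},\qquad 0\le\Phi\le C,\qquad |\nabla\Phi|^2\le C/N. \tag{A5}$$

In particular, $T^{-1}\int_0^T\mathcal D\,dt\prec T^{-1}$.

*Small dissipation forces small $r$.* For $0<h<1$ set $k=(1+h-ih\omega)^{-1}$. Then $\langle kz^n\rangle$ is the average of $p_n(\tau)$ with weight $h^{-1}e^{-\tau/h}$. Also $h(i\omega-1)k=k-1$. Equations (3) and (A4) give

$$\langle kz\rangle=r+O(h^\vartheta),\qquad L\langle kz\rangle=O(h^{-1}),$$

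$$\langle kz^2\rangle=O(\mathcal D^{\alpha_0}),\qquad L\langle kz^2\rangle=\lambda r\langle kz\rangle+O(h^{-1}\mathcal D^{\alpha_0}).$$

The bounded function $\Theta=\mathrm{Re}\big[\overline{\langle kz\rangle}^{\,2}\langle kz^2\rangle\big]$ therefore satisfies $|\nabla\Theta|^2\le C/N$ and

$$L\Theta=\lambda|r|^4+O\big(h^\vartheta+h^{-1}\mathcal D^{\alpha_0}+N^{-1}\big).$$

Integrate over $[0,T]$, use Jensen's inequality, and take $h=T^{-\alpha_0/2}$. This gives $T^{-1}\int_0^T|r|^4dt\prec T^{-c}$.

By (4),

$$\|v_1(t)\|\le Ce^{-t}+C\int_0^te^{-(t-t')}|r(t')|\,dt'+O_\prec(N^{-1/2}).$$

Since $\Phi\le\|v_1\|^2+\mathcal D$, the time average of $\Phi$ is $\prec T^{-c}$, with a smaller $c$. By (A5), $\Phi(T)$ exceeds this average by at most $O_\prec(TN^{-1/2})$. Finally $|r|=|p_1(0)|\le C\Phi^{\alpha_0}$, which proves (A1).

## Appendix B. On the size of collective variables

Here we prove Proposition 2. Put $t_0=\ln^2N$, so that $e^{-ct_0}$ is smaller than any power of $N$.

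Suppose $r\prec\alpha$ for $t\ge T$, where $\alpha\ge N^{-1/2}$ is a negative power of $N$. Apply (4) on intervals of length $t_0$, first for $n\le4$ and then for $n=2,3$. For $t\ge T+2t_0$ this gives

$$\langle fz\rangle\prec\alpha,\qquad \langle fz^2\rangle,\ \langle fz^3\rangle\prec\alpha^2+N^{-1/2}. \tag{B1}$$

*Regime (i).* Duhamel's formula for $M$ and Lemma 1 give, after a further time $t_0$,

$$\langle fz\rangle=\xi+O_\prec(\alpha^3+\alpha N^{-1/2}).$$

Starting from (A1), finitely many repetitions reach $\alpha=N^{-1/2}$. One more gives the $L^2$ bound.

*Regime (ii).* Here we take $\alpha\ge N^{-1/4}$. Define

$$e=\frac{\lambda_c}2\ell,\qquad \kappa_N=\frac1{\langle\ell e\rangle},\qquad R=\kappa_N\langle\ell z\rangle,\qquad x=z-Re,\qquad \varepsilon=\frac\lambda2\langle\ell\rangle-1 .$$

Then $\langle\ell x\rangle=0$, and $\varepsilon$, $\kappa_N-\kappa$ and $\langle e\rangle-1$ are all $O(N^{-1/2})$. We have $Me=\frac{\lambda_c}2\varepsilon\mathbf 1$. From (3),

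$$LR=\kappa_N\big(\varepsilon r-\tfrac\lambda2\bar r\langle\ell z^2\rangle\big)\prec\alpha^3, \tag{B2}$$

$$Lx=M'x+\tfrac\lambda2\bar r\big(\kappa_N\langle\ell z^2\rangle e-z^2\big)+O(N^{-1/2}).$$

The last error is a deterministic bound in the maximum norm. Duhamel's formula for $M'$ over a time $t_0$ gives

$$\langle fx\rangle=\xi+O(N^{-1/2})+O_\prec(\alpha^3). \tag{B3}$$

In particular, $r=R+O_\prec(\alpha^2)$ and $\langle fz\rangle=R\langle fe\rangle+O_\prec(\alpha^2)$.

Let $H=\langle\ell z^2/(4-2i\omega)\rangle$, so that $H\prec\alpha^2$. Using $\langle|\ell|^2\rangle=\mathrm{Re}\langle\ell\rangle$, we obtain

$$L|R|^2=2\kappa\,\mathrm{Re}\,\varepsilon\,|R|^2-\kappa\lambda_c\,\mathrm{Re}\big(\bar R^2\langle\ell z^2\rangle\big)+\frac{2\kappa\mu}N+O_\prec(\alpha^5),$$

$$LH=-\langle\ell z^2\rangle+\frac{\lambda_c^2m_3}4R^2+O_\prec(\alpha^3).$$

Define $Y=|R|^2-\kappa\lambda_c\mathrm{Re}(\bar R^2H)$, so that $Y=|R|^2+O_\prec(\alpha^4)$. The terms $H\,L\bar R^2$ and $\nabla\bar R^2\cdot\nabla H$ are $\prec\alpha^5$. The second harmonic cancels, and

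$$\begin{aligned}LY&=2\kappa\,\mathrm{Re}\,\varepsilon\;Y-\frac{\kappa\lambda_c^3m_3}4Y^2+\frac{2\kappa\mu}N+O_\prec(\alpha^5),\\ |\nabla Y|^2&=\frac{2\kappa\mu}NY+O_\prec(\alpha^3/N),\\ \dot LY&=\mu Y+O_\prec(\alpha^3).\end{aligned} \tag{B4}$$

Put $\delta^2=N^{-1}+\alpha^{9/2}$. Then

$$LY\le-cY^2+\mathcal E_1,\qquad |\nabla Y|^2\le C\delta^2|Y|+\mathcal E_2,$$

with $\|\mathcal E_1\|_p\le C_p\delta^2$ and $\|\mathcal E_2\|_p\le C_p\delta^3$ for all $p$. For $p\ge3$, Itô's formula and Young's inequality give

$$\frac d{dt}\mathbb EY_+^p\le-c_p(\mathbb EY_+^p)^{1+1/p}+C_p\delta^{p+1}.$$

After an additional time $c\sqrt N$, for any fixed $c>0$, it follows that $\|Y_+\|_p\le C_p\delta$.

The bound on $r$ has thus improved from $\alpha$ to $\max(\alpha^{9/8},N^{-1/4})$. Starting from (A1), finitely many steps reach $\alpha=N^{-1/4}$. We choose $c$ so that these steps and one more take total time at most $\sqrt N$. The last step gives $\|Y\|_p\le C_pN^{-1/2}$, and hence $\|r\|_4\le CN^{-1/4}$.

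Finally set $y=\sqrt NY/(2\kappa)$. Since $\sqrt N\,\mathrm{Re}\,\varepsilon\to a/\lambda_c$, equations (B4) become (8).

## Appendix C. On the coupling of two copies

Primes refer to the second copy. The overlap $\mathcal O_t$ is nondecreasing in $t$. By convexity of total variation, a lower bound for it may be obtained by first running any adapted coupling up to a stopping time.

**Lemma 4.** Let the random points $X_0$ and $X_0'$ both satisfy $\langle fz\rangle\prec N^{-1/4}$ and $\langle fz^n\rangle\prec N^{-1/2}$ for $n=2,3$. Suppose that $r\prec N^{-1/4}$ on $[0,t_0]$ for the process started at $X_0$. Suppose also that $\mathbb E|\langle f(z-z')\rangle|^2\le C_0/N$ at time zero. Then

$$\liminf_N\mathbb E\,\mathcal O_{t_0}(X_0,X_0')\ge c(C_0)>0 .$$

*Proof.* Start an auxiliary system $\tilde\theta$ at $X_0'$, and drive it by the field $r$ of the first copy instead of its own mean $\tilde r$. Use the noise $-dW_j$ until $\tilde\theta_j$ meets $\theta_j$ on the circle, and $dW_j$ afterwards. Once they meet, the two phases stay together.

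The frequency cancels in $\theta_j-\tilde\theta_j$, so this difference has drift at most $2\lambda$. The probability that a given pair has not met by time $t$ is therefore at most $Ce^{-ct}$. All pairs have met by time $t_0$ with probability $1-o(1)$.

Formula (4) holds for $\tilde z$ with the field $r$. Applying it for $n=1,3$ and then for $n=2$ shows that $\langle fz^2\rangle$ and $\langle f\tilde z^2\rangle$ are $\prec N^{-1/2}$ on $[0,t_0]$. Subtracting the two formulas for $n=1$ gives

$$r-\tilde r=\big\langle e^{(i\omega-1)t}(z-z')(0)\big\rangle+O_\prec(N^{-3/4})+\tilde\xi .$$

Only pairs that have not met contribute to the stochastic integral $\tilde\xi$. Hence $\mathbb E|\tilde\xi|^2\le Ce^{-ct}/N$.

Given the initial points, let $S$ be the relative entropy of the law of $\tilde\theta(t_0)$ with respect to $P_{t_0}(X_0',\cdot)$. Girsanov's formula gives

$$\mathbb ES\le\frac{\lambda^2N}4\int_0^{t_0}\mathbb E|r-\tilde r|^2dt\le C(1+C_0)+o(1).$$

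The Bretagnolle–Huber inequality [19] states that two laws at relative entropy $S$ have overlap at least $\frac12e^{-S}$. Jensen's inequality finishes the proof. ∎

In regime (i), run two independent copies for time $T_N$. Proposition 2 and Lemma 4 then give Proposition 3(a).

In regime (ii) we must first bring $R$ and $R'$ together. Consider initial pairs whose marginals are bounded by a constant times a law of the process at time $T_N$. All estimates of Appendix B then hold from time zero, with $\alpha=N^{-1/4}$. Pass to a subsequence along which $(y,y')$ converges in law.

*Step 1: crossing.* Run the copies independently. By (8) and the moment bounds, the processes $y(X_{t\sqrt N})$ and $y(X'_{t\sqrt N})$ are tight. Their limits solve

$$dy=\mu(1+ay-\gamma y^2)\,dt+\sqrt{2\mu y}\,dB$$

with independent noises. This equation has a pathwise unique solution, so the pair converges in law.

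Let $\varpi(t)$ be the probability that the difference of the two limits takes both signs during $[0,t]$. The diffusion is nondegenerate on $(0,\infty)$ and leaves $0$ immediately. Hence $\varpi(t)>0$ for every starting pair. For equal starting points $\varpi(t)=1$, by symmetry and the zero–one law. Since the event is open in path space, $\varpi(t)$ is lower semicontinuous in the starting pair. It follows that $\varpi(t)\ge\frac12$ when $y\le K$ and $|y-y'|$ is small enough.

Let $t_*$ be the first time in the grid $N^{-1}\mathbb N$ at which $\big||R|-|R'|\big|\le N^{-3/4}$. In one grid step $R$ moves by $O_\prec(N^{-1})$. Also $y=\sqrt N|R|^2/(2\kappa)+O_\prec(N^{-1/2})$. A union bound over the grid gives

$$\liminf_N\mathbb P(t_*\le t\sqrt N)\ge\varpi(t).$$

Condition on this event. As $t_*$ takes only polynomially many values, every $\prec$ bound remains valid at the times $t_*+t'$. Rotate the second copy at time $t_*$ so that $\arg R'=\arg R$.

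*Step 2: relaxation of the other modes.* Let $J$ be the $N\times2$ matrix with columns $\nabla\mathrm{Re}\,R$ and $\nabla\mathrm{Im}\,R$. Since $\langle\ell^2z^2\rangle\prec N^{-1/2}$,

$$J^{\mathsf T}J=n_0^2\big(1+O_\prec(N^{-1/2})\big),\qquad n_0^2=\frac{|\kappa_N|^2\langle|\ell|^2\rangle}{2N}.$$

Thus $J=n_0V+O_\prec(N^{-1})$, where $V=J(J^{\mathsf T}J)^{-1/2}$ is an isometry.

For a time $t_0$, drive the second copy by the Brownian motion

$$dW'=V'V^{\mathsf T}dW+(1-V'V'^{\mathsf T})\,dW'',$$

where $W''$ is independent of $W$. The correlation between $W$ and $W'$ is switched off continuously where a Gram matrix is far from $n_0^2$. At each time this has probability smaller than any power of $N$.

The martingale parts of $R$ and $R'$ now differ by $O_\prec(N^{-1})$. Together with (B2), this gives $R-R'\prec N^{-3/4}$ at time $t_*+t_0$.

Apply (B3) on $[t_*,t_*+t_0]$. Its stochastic integral involves only noise after $t_*$. Therefore

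$$\|\langle fx\rangle\|_2,\ \|\langle fx'\rangle\|_2\le CN^{-1/2},$$

with a constant that, for large $N$, depends neither on the initial pair nor on the conditioning.

*Step 3: individual phases.* Since $z-z'=(R-R')e+x-x'$, Lemma 4 applies at time $t_*+t_0$ with a fixed $C_0$. We conclude that

$$\liminf_N\mathbb E\,\mathcal O_{t\sqrt N+2t_0}(X_0,X_0')\ge c_*\,\varpi(t),$$

where $c_*>0$ depends neither on $t$ nor on the pair.

Replacing $t$ by $t/2$ proves Proposition 3(b), with $c_0=c_*/2$.

For (a), take any sequence of initial points, run independent copies for time $T_N$, and apply the last inequality with $t=1$. Every such sequence has a subsequence along which $\mathcal O_{3T_N}$ stays bounded away from zero. This is equivalent to the uniform bound. ∎

## References

1. H. Sakaguchi, Prog. Theor. Phys. **79**, 39 (1988).
2. S. H. Strogatz and R. E. Mirollo, J. Stat. Phys. **63**, 613 (1991).
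3. P. Zanardi, P. Giorda, and M. Cozzini, Phys. Rev. Lett. **99**, 100603 (2007).
4. M. Prokopenko, J. T. Lizier, O. Obst, and X. R. Wang, Phys. Rev. E **84**, 041116 (2011).
5. A. Alexandrov and A. Gorsky, *Information geometry and synchronization phase transition in Kuramoto model*, arXiv:2211.15617.
6. A. C. Kalloniatis, M. L. Zuparic, and M. Prokopenko, Phys. Rev. E **98**, 022302 (2018).
7. V. B. da Silva, J. P. Vieira, and E. D. Leonel, *Fisher information of the Kuramoto model: A geometric reading on synchronization*, Physica D (2021).
8. R. S. Ellis and C. M. Newman, Z. Wahrsch. Verw. Gebiete **44**, 117 (1978).
9. S. Pal, S. Mukherji, J. Kurths, and D. Ghosh, *Thermodynamic criticality of coupled oscillators*, arXiv:2608.20990.
10. Y. Du, B. Yang, F. Meng, and W. Wang, *Fisher information geometry and scaling of flocking transitions*, arXiv:2612.11271.
11. L. Banchi, P. Giorda, and P. Zanardi, *Quantum information-geometry of dissipative quantum phase transitions*, arXiv:1305.4527.
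12. J. D. Crawford, J. Stat. Phys. **74**, 1047 (1994).
13. F. Collet and P. Dai Pra, *The role of disorder in the dynamics of critical fluctuations of mean field models*, arXiv:1111.3587.
14. *Finite-size fluctuations for stochastic coupled oscillators: A general theory*, arXiv:2510.02448.
15. H.-T. Yau, Lett. Math. Phys. **22**, 63 (1991).
16. H. Dietert, *Stability and bifurcation for the Kuramoto model*, arXiv:1411.3752.
17. D. A. Levin, M. J. Luczak, and Y. Peres, Probab. Theory Relat. Fields **146**, 223 (2010).
18. G. Gripenberg, S.-O. Londen, and O. Staffans, *Volterra Integral and Functional Equations* (Cambridge University Press, 1990), Ch. 2, Theorem 4.1.
19. A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009), Lemma 2.6.
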